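\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\less}{\setminus}

\begin{document}
\title{On the size of co-critical graphs: cliques versus trees,\\ and the Hanson--Toft conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-complete graph $G$ is $(H_1,H_2)$-co-critical if its edges can be colored red and blue with no red $H_1$ and no blue $H_2$, and this becomes impossible when any edge is added. Let $\T_k$ be the family of trees on $k$ vertices. We prove that for all $t\ge3$ and $k\ge3$, the minimum size of a $(K_t,\T_k)$-co-critical graph on $n$ vertices is
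\[\left(\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil\right)n+O(t^5+t^4k+t^2k^2).\]
Song and Zhang obtained this coefficient as a lower bound for $t\ge4$ and $k\ge\max\{6,t\}$, matched it for $t\in\{4,5\}$, and expected it to be correct in all cases. We also disprove the 1987 conjecture of Hanson and Toft that motivated the problem. For large $n$, the minimum size of a $(K_t,K_t)$-co-critical graph on $n$ vertices is $(t^2+O(t^{1+o(1)}))n$, whereas the conjectured coefficient is exponential in $t$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of a graph $G$. The degree, neighborhood and closed neighborhood of a vertex $v$ are $d_G(v)$, $N_G(v)$ and $N_G[v]$, and $v$ is \emph{universal} if $N_G[v]=V(G)$. A set $A$ is \emph{complete to} a disjoint set $B$ if all edges between them are present. An \emph{$s$-clique} is a set of $s$ pairwise adjacent vertices. We put $[j]:=\{1,\ldots,j\}$.

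The notation $G\to(H_1,\ldots,H_j)$ means that every $j$-coloring of $E(G)$ has a copy of $H_i$ in color $i$ for some $i$. Here $H_i$ may be a family of graphs, in which case any member counts. The Ramsey number $R(H_1,\ldots,H_j)$ is the least $n$ with $K_n\to(H_1,\ldots,H_j)$. A non-complete graph $G$ is \emph{$(H_1,\ldots,H_j)$-co-critical} if $G\nrightarrow(H_1,\ldots,H_j)$ while $G+e\to(H_1,\ldots,H_j)$ for each non-edge $e$. The notion goes back to Ne\v{s}et\v{r}il \cite{Nes} and to Galluccio, Simonovits and Simonyi \cite{GSS}. Co-critical graphs on $n$ vertices exist precisely when $n\ge R(H_1,\ldots,H_j)$, and we denote their minimum size by $\sat(n;H_1,\ldots,H_j)$.

Let $r:=R(K_{t_1},\ldots,K_{t_j})$. The join of $K_{r-2}$ with an edgeless graph on at least two vertices is $(K_{t_1},\ldots,K_{t_j})$-co-critical. Two conjectures assert that it is extremal.

\begin{conj}[Hanson and Toft \cite{HT}]\label{c:HT}
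For all $n\ge r$, we have $\sat(n;K_{t_1},\ldots,K_{t_j})=(r-2)n-\binom{r-1}{2}$.
\end{conj}

\begin{conj}[Song \cite{CSS,Song}]\label{c:Song}
Every $(K_{t_1},\ldots,K_{t_j})$-co-critical graph $G$ has $\delta(G)\ge r-2$.
\end{conj}

Chen, Ferrara, Gould, Magnant and Schmitt \cite{CFGMS} verified Conjecture~\ref{c:HT} for $(K_3,K_3)$ and $n\ge56$. Conjecture~\ref{c:Song} holds for $(K_3,K_3)$ by \cite{GSS} and for $(K_3,K_4)$ by \cite{CSS}. Recently Song \cite{Song} showed that Conjecture~\ref{c:Song} would imply Conjecture~\ref{c:HT} up to an additive constant.

Conjecture~\ref{c:HT} prompted the study of $(K_t,\T_k)$-co-critical graphs, where $\T_k$ consists of all trees on $k$ vertices. Chv\'atal's theorem \cite{Chv} gives $R(K_t,\T_k)=(t-1)(k-1)+1$. Put
\[\beta(t,k):=\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil .\]
It is known that $\sat(n;K_3,\T_k)=\beta(3,k)n+O_k(1)$; see \cite{CFGMS} for $k=3$ and Rolek and Song \cite{RS} for $k\ge4$. For larger cliques, the closest earlier result is the following.

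\begin{thm}[Song and Zhang \cite{SZ}]\label{t:SZ}
If $t\ge4$ and $k\ge\max\{6,t\}$, then $\sat(n;K_t,\T_k)\ge\beta(t,k)n-O_{t,k}(1)$. If $t\in\{4,5\}$ and $k\ge3$, then $\sat(n;K_t,\T_k)\le\beta(t,k)n+O_{k}(1)$.
\end{thm}

Song and Zhang expected $\beta(t,k)$ to be the right coefficient for all $t,k\ge3$. We confirm this.

It is convenient to replace colorings by partitions. For a partition $\cP$ of $V(G)$, let $G_\cP$ be the spanning subgraph formed by the edges of $G$ that join different parts. Call $\cP$ \emph{critical} if each part has at most $k-1$ vertices and $G_\cP$ is $K_t$-free. By considering the components of the blue graph, we see that $G\nrightarrow(K_t,\T_k)$ if and only if $G$ has a critical partition. Our lower bound rests on the following structural result.

\begin{thm}\label{t:structure}
Let $t,k\ge3$, let $G$ be a $(K_t,\T_k)$-co-critical graph on $n$ vertices, let $\cP$ be a critical partition of $G$, and let $H:=G_\cP$. Then
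\begin{enumerate}[\rm(a)]
\item $\delta(H)\ge2t-4$, and
\item $e(H)\ge(2t-4)n-32t^4(4t+k)$.
\end{enumerate}
\end{thm}

Part (a) improves the bound $t-1$ in \cite{SZ}. The constant in (b) is polynomial, while the one in \cite{SZ} comes from an iterated bootstrap percolation argument, after Day \cite{Day}, and grows much faster. Theorem~\ref{t:structure} is proved in Section~\ref{s:structure}. The next two theorems are proved in Sections~\ref{s:lower} and~\ref{s:upper}.

\begin{thm}\label{t:lower}
For all $t,k\ge3$ and $n\ge(t-1)(k-1)+1$,
\[\sat(n;K_t,\T_k)\ge\beta(t,k)n-32t^4(4t+k)-k^2.\]
\end{thm}

\begin{thm}\label{t:upper}
For all $t,k\ge3$ and $n\ge(t-1)(k-1)+1$,
\[\sat(n;K_t,\T_k)\le\beta(t,k)n+5t^2k^2.\]
\end{thm}

The graphs behind Theorem~\ref{t:upper} have a small set of hubs, together with a bounded gadget that fixes the coloring around the hubs. Our last theorem carries out the same plan for two cliques.

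\begin{thm}\label{t:HT}
Let $t\ge128$ and $\ell:=\lceil\sqrt{\log_2t}\,\rceil$, and put $\Delta_t:=(t-2)(t+2^{5\ell+31})$. Then
\[t(t-2)n-O_t(1)\le\sat(n;K_t,K_t)\le\Delta_t\,n+O_t(1).\]
Moreover, every $(K_t,K_t)$-co-critical graph has minimum degree at least $t(t-2)$, and for all large $n$ there is one on $n$ vertices with minimum degree at most $\Delta_t$.
\end{thm}

Note that $\Delta_t=t^2+t^{1+o(1)}$, so the two coefficients agree asymptotically. For $t\ge128$ we have $2^{5\ell}\le2^5t^2$, and so $\Delta_t+2\le2^{37}t^3\le2^{t/2}<R(K_t,K_t)$ by the bound of Erd\H{o}s \cite{Erd}. Hence \emph{Conjectures~\ref{c:HT} and~\ref{c:Song} are both false for $(K_t,K_t)$ whenever $t\ge128$.} The gadget is built in Section~\ref{s:forcing}, and Theorem~\ref{t:HT} is proved in Section~\ref{s:HT}. We do not determine the additive constant in $\sat(n;K_t,\T_k)$, the exact coefficient in Theorem~\ref{t:HT}, or the smallest case in which the conjectures fail.

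\section{Structural properties of $(K_t,\T_k)$-co-critical graphs}\label{s:structure}

We begin with two lemmas on arbitrary graphs. Let $H$ be a graph, $W\subseteq V(H)$, and $I\subseteq W$ a clique. Let $J_W(I)$ be the set of vertices of $W\less I$ that have a non-neighbor in $I$. We say that $I$ is \emph{deficient in $W$} if $|J_W(I)|<|I|$. The first lemma is a version of known facts on vertices common to all maximum stable sets; compare Hajnal \cite{Haj}, Wu's lemma in \cite{SZ}, and \cite{LM}.

\begin{lem}\label{l:def}
An inclusion-minimal deficient clique in $W$ lies in every maximum clique of $H[W]$.
\end{lem}

\begin{proof}
Let $I$ be such a clique and $K$ a maximum clique of $H[W]$, and suppose that $I':=I\cap K\ne I$. By minimality, $|J_W(I')|\ge|I'|$. Also $J_W(I')\subseteq J_W(I)\less K$. Hence
\[|K\cap J_W(I)|\le|J_W(I)|-|I'|<|I\less K|,\]
and $(K\less J_W(I))\cup I$ is a clique larger than $K$, a contradiction.
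\end{proof}

The second lemma is the weighting used by Day \cite{Day}, with only one step of percolation.

\begin{lem}\label{l:count}
Let $H$ be a graph, $R\subseteq V(H)$ and $d\ge1$. Let $R^+$ consist of $R$ and all vertices with at least $d$ neighbors in $R$. If every vertex outside $R^+$ of degree less than $2d$ has at least $d$ neighbors in $R^+$, then $e(H)\ge d(|H|-|R|)$.
\end{lem}

\begin{proof}
Give each vertex of $R^+\less R$ its edges to $R$. Give each vertex outside $R^+$ its edges to $R^+$ and one half of each of its other edges. Each edge is used at most once in total, and each vertex outside $R$ receives at least $d$.
\end{proof}

In the rest of this section and in the next two, $s:=t-2$, $m:=k-1$ and $h:=\lceil k/2\rceil$.

\begin{lem}\label{l:main}
Let $G$ be $(K_t,\T_k)$-co-critical, where $t,k\ge3$. Let $\cP$ be a critical partition and $H:=G_\cP$.
\begin{enumerate}[\rm(a)]
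\item Each part is a clique of $G$. If $x,y$ are distinct and non-adjacent in $G$, then $N_H(x)\cap N_H(y)$ contains an $s$-clique of $H$.
\item If $z$ is not universal in $G$, then no clique of $H$ is deficient in $N_H(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\cP$ is not critical for $G+xy$ when $xy$ is a non-edge.

To prove (b), suppose that $I$ is a minimal deficient clique in $N_H(z)$. Put $p:=|I|$ and $J:=J_{N_H(z)}(I)$, so that $|J|\le p-1$. Let $D$ be the part containing $z$, and let $X:=I\cup J\cup D$. By (a), the maximum cliques of $H[N_H(z)]$ have size $s$. By Lemma~\ref{l:def}, they all contain $I$. It follows that
\begin{equation}\label{e:complete}
V(G)\less X\text{ is complete to }I\text{ in }H.
\end{equation}
Indeed, for a neighbor of $z$ this is the definition of $J$, and for a non-neighbor it follows from (a).

Since $(p-1)(m-2)\ge0$, we have $|X\less\{z\}|\le(2p-1)+(m-1)\le pm$. Remove the vertices of $X$ from their parts, make $\{z\}$ a part, and split $X\less\{z\}$ arbitrarily into at most $p$ parts of size at most $m$. We claim that the resulting partition $\cP'$ is critical. Suppose that $K$ is a $t$-clique of $G_{\cP'}$. Then $K\less X$ is a clique of $H$. If $z\notin K$, then $|K\less X|\ge t-p$, and $(K\less X)\cup I$ is a clique of $H$ by \eqref{e:complete}. If $z\in K$, then $|K\less X|\ge t-p-1$, and $(K\less X)\cup I\cup\{z\}$ is a clique of $H$. In either case $H$ contains $K_t$, which proves the claim.

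Any two vertices of $X\less\{z\}$ can be placed in a common part of $\cP'$. By (a) applied to $\cP'$, the set $X\less\{z\}$ is a clique of $G$. Hence $D$ is complete to $I$ in $H$. Together with \eqref{e:complete}, this shows that $H-(I\cup J)$ has no clique of size $t-p$.

Now start again from $\cP$. Remove the at most $2p$ vertices of $I\cup J\cup\{z\}$ from their parts, and split them into at most $p$ parts of size at most two. A clique meeting each part at most once has at most $p+(t-p-1)$ vertices, even after $z$ is joined to all other vertices. So an edge can be added at $z$ while keeping a critical partition, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
If $z$ is universal in $G$, then $d_H(z)\ge n-m>sm\ge2s$. Otherwise $N_H(z)$ contains an $s$-clique of $H$, which is not deficient by Lemma~\ref{l:main}(b). Again $d_H(z)\ge2s$. This proves (a).

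For (b), call $z$ \emph{low} if $d_H(z)<4s$. We may assume that there is a low vertex $u$, since otherwise $e(H)\ge2sn$. We define sets $R_0\subseteq\cdots\subseteq R_{2s}$, starting from $R_0:=N_G[u]$. Given $R_i$ and $v\in N_H(u)$, let $Z_i(v)$ be the set of low vertices $z\notin R_i$ such that $v$ lies in every $s$-clique of $H[N_H(z)\cap R_i]$. Choose $Y_i(v)\subseteq Z_i(v)$ maximal subject to two conditions: $|Y_i(v)|\le2s$, and the sets $N_H[y]\less R_i$ with $y\in Y_i(v)$ are pairwise disjoint. Let $R_{i+1}$ be the union of $R_i$ and all sets $N_G[y]$ with $y\in Y_i(v)$ and $v\in N_H(u)$. Then $R:=R_{2s}$ satisfies
\[|R|\le(4s+m)\bigl(1+2s\cdot(4s-1)\cdot2s\bigr)\le16s^3(4s+m).\]
It now suffices to verify the hypothesis of Lemma~\ref{l:count} for $H$, $R$ and $d=2s$.

Suppose that $z\notin R^+$ is low and that $W:=N_H(z)\cap R^+$ has fewer than $2s$ vertices. As $z\notin N_G[u]$, there is an $s$-clique in $N_H(u)\cap N_H(z)\subseteq W$. This clique is deficient in $W$. Let $I$ be a minimal deficient clique in $W$ contained in it. By Lemma~\ref{l:main}(b), $I$ is not deficient in $N_H(z)$. So there are $x\in N_H(z)\less R^+$ and $v\in I$ with $xv\notin E(H)$. By Lemma~\ref{l:def}, $z\in Z_i(v)$ for all $i<2s$.

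If $|Y_i(v)|<2s$, then $N_H[z]\less R_i$ meets $R_{i+1}$ by maximality. Since $z\notin R$, this means that $z$ has an $H$-neighbor in $R_{i+1}\less R_i$. That cannot happen for all $2s$ values of $i$, because $z\notin R^+$. So $|Y_i(v)|=2s$ for some $i$.

For each $y\in Y_i(v)$ we have $x\notin N_G[y]$, so $N_H(x)\cap N_H(y)$ contains an $s$-clique of $H$. This clique omits $v$, and hence is not contained in $R_i$. Thus $x$ has an $H$-neighbor in each of the $2s$ disjoint sets $N_H[y]\less R_i\subseteq R$. So $x\in R^+$, a contradiction.
\end{proof}

\section{Lower bound on the size of $(K_t,\T_k)$-co-critical graphs}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $G$ be $(K_t,\T_k)$-co-critical on $n$ vertices, and let $\cP$ be a critical partition with as few parts as possible. Two parts of size less than $h$ could be merged, because $2h-2\le m$. So there is at most one such part. A part of size $a$ is a clique, and so spans
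\[\binom a2=\frac{h-1}{2}\,a-\frac{a(h-a)}2\]
edges. The parts therefore span at least $(h-1)n/2-h^2/8$ edges in total. Since $\beta(t,k)=2s+(h-1)/2$, the theorem follows from Theorem~\ref{t:structure}(b).
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

If $n\le(3s+1)m$, then every graph on $n$ vertices has fewer than $5t^2k^2$ edges. So assume that $n>(3s+1)m$. We extend the construction of \cite{SZ}; the sets $W_i$ below are new, and they determine the partition for every $t$.

Take disjoint $m$-cliques $P_0$ and $P_i,P_i',W_i$ for $i\in[s]$. Fix $x_i\in P_i$ and $y_i\in P_i'$, and put $X:=\{x_1,\ldots,x_s\}$ and $Y:=\{y_1,\ldots,y_s\}$. The set $U$ of the remaining vertices consists of disjoint $h$-cliques and fewer than $h$ single vertices. Form $G_0$ by adding the following edges.
\begin{itemize}
\item Make $Q:=P_0\cup P_1\cup\cdots\cup P_s$ a clique.
\item For $i\in[s]$, add all edges between $P_i'$ and $Q\less P_0$ except $x_iy_i$.
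\item For $i\in[s]$, make $W_i$ complete to $(Q\less P_i)\cup\{y_i\}$.
\item Make $U$ complete to $X\cup Y$.
\end{itemize}

The original cliques and single vertices form a critical partition of $G_0$. To see this, consider a clique meeting each part at most once. If it meets $U$, its other vertices lie in $X\cup Y$, with at most one in each pair $\{x_i,y_i\}$. If it meets $W_i$, its other vertices lie in $(Q\less P_i)\cup\{y_i\}$, with at most one in $P_0\cup\{y_i\}$. If it avoids $U$ and all $W_j$ but meets $P_i'$, its other vertices lie in $Q\less P_0$. Otherwise it lies in $Q$. In all cases it has at most $s+1$ vertices.

\begin{claim}\label{cl:parts}
The sets $P_0$ and $P_i,P_i',W_i$ with $i\in[s]$ are parts of every critical partition of $G_0$.
\end{claim}

\begin{proof}
A clique meets at most $s+1$ parts. So every clique of size $(s+1)m$, and in particular $Q$, is a union of $s+1$ parts of size $m$. A vertex of $W_i$ cannot have a neighbor in each part inside $Q$, and its non-neighbors in $Q$ form the set $P_i$. Hence $P_1,\ldots,P_s$ are parts, and so is $P_0$. The clique $W_i\cup(Q\less P_i)$ then shows that $W_i$ is a part. Finally, $P_i'$ is complete to a set consisting of one vertex from each $P_j\less\{x_j\}$, $j\in[s]$. So no two vertices of $P_i'$ lie in different parts.
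\end{proof}

Add edges to $G_0$ for as long as a critical partition exists. The resulting graph $G$ is $(K_t,\T_k)$-co-critical. Let $\cP$ be a critical partition of $G$, and let $H:=G_\cP$. Claim~\ref{cl:parts} applies to $\cP$, so $U$ is a union of parts and is complete to $X\cup Y$ in $H$.

Every vertex outside $X\cup Y$ is complete in $H$ to an $s$-clique of $H[X\cup Y]$. For vertices of $U$, $P_0$ and $P_i'\less\{y_i\}$ this clique is $X$. For vertices of $W_i$ and $P_i\less\{x_i\}$ it is $(X\less\{x_i\})\cup\{y_i\}$. Since $H$ is $K_t$-free, every edge of $H$ with an end in $U$ has its other end in $X\cup Y$. In particular, every edge of $G[U]$ lies inside a part. As $2h>m$, no edge joins two of the $h$-cliques in $U$, and each of the single vertices has fewer than $m$ neighbors in $U$. Therefore
\[e(G)\le\binom{(3s+1)m}{2}+2sn+\frac{h-1}{2}\,n+hm\le\beta(t,k)n+5t^2k^2.\]
This proves Theorem~\ref{t:upper}. \qed

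\section{Forcing a coloring with no monochromatic $K_t$}\label{s:forcing}

The gadget in this section plays the role of the signal senders of Burr, Erd\H{o}s and Lov\'asz \cite{BEL}. The additional requirement here is that each of its vertices be attached to a red and a blue $(t-2)$-clique inside one small set of hubs.

We use the Ne\v{s}et\v{r}il--R\"odl theorem. A relational structure is \emph{irreducible} if any two distinct elements appear together in a tuple of some relation. Copies of structures are always induced and order-preserving.

\begin{thm}[Ne\v{s}et\v{r}il and R\"odl \cite{NR1,NR2}; see also \cite{HK}]\label{t:NR}
Fix a finite relational language and a finite family $\mathcal F$ of finite irreducible structures. Let $\mathcal K$ be the class of finite linearly ordered structures containing no ordering of a member of $\mathcal F$. For all $\mathbf A,\mathbf B\in\mathcal K$ and $j\ge1$ there is $\mathbf C\in\mathcal K$ such that, for every $j$-coloring of the copies of $\mathbf A$ in $\mathbf C$, some copy of $\mathbf B$ has all its copies of $\mathbf A$ in one color.
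\end{thm}

From now on, $t\ge128$, $s:=t-2$, $\ell:=\lceil\sqrt{\log_2t}\,\rceil\ge3$ and $q:=2^{5\ell+30}$. Edges are colored red or blue, and $\bar\gamma$ is the color other than $\gamma$. The \emph{opposite} of a coloring exchanges the two colors. A coloring, or a colored graph, is \emph{good} if it has no monochromatic $K_t$.

The \emph{hub graph} $S$ consists of four disjoint colored graphs:
\begin{itemize}
\item $A$, a red complete $s$-partite graph with classes of size $q$;
\item $B$, a blue complete $s$-partite graph with classes of size $q$;
\item $A^*$, a red $K_s$;
\item $M$, formed by $s$ disjoint red copies of $K_{t-1}$, with all edges between different copies present and blue.
\end{itemize}
In addition, $M$ is complete to $A\cup A^*$ in blue, and $A^*$ is complete to $B$ in red. There are no other edges. Then $S$ is good, and $|S|=s(t+2q)=\Delta_t$.

A \emph{word} is an element $w\in[q]^s$. Let $K_w^{\rm red}$ be the clique formed by the $w(p)$-th vertex of the $p$-th class of $A$, for all $p\in[s]$. Define $K_w^{\rm blue}\subseteq B$ in the same way, and let $K_w$ be the union of these two cliques. By construction,
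\begin{equation}\label{e:S}
\text{no vertex of $S$ is complete to $K_w^\gamma$ in color $\gamma$.}
\end{equation}

Let $F$ be a good colored graph containing $S$. A \emph{type over $F$} describes a way of attaching one new vertex to $F$. It consists of a word $w$ and at most two \emph{extra neighbors} in $V(F)\less K_w$, each with a color. The new vertex is joined to $K_w^{\rm red}$ in red, to $K_w^{\rm blue}$ in blue, and to the extra neighbors in their colors. We require that the resulting colored graph be good. A type is \emph{pure} if it has no extra neighbors. Every word gives a pure type.

We now fix $F$. It is obtained from $S$ by attaching one vertex of each type over $S$, with no edges among these vertices. We call them \emph{roots}. An \emph{extension} of $F$ is a good colored graph containing $F$ as an induced colored subgraph, in which each new vertex is labeled with a type over $F$ that describes its edges to $F$.

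\begin{lem}\label{l:force}
There is an extension $F^*$ of $F$ such that every good coloring of the underlying graph of $F^*$ agrees on $F$ with the given coloring or with its opposite.
\end{lem}

\begin{proof}
In this proof, types are over $F$. We first reduce to colorings that depend only on types, following the method of canonical functions \cite{BP}.

Regard an extension as a structure on its new vertices, with a unary relation for each type and a symmetric binary relation for each color. The new vertices of a monochromatic $K_t$ are pairwise adjacent. Hence the extensions are exactly the structures that omit a certain finite family of irreducible structures, and Theorem~\ref{t:NR} applies.

A \emph{configuration} is an extension whose new vertices have distinct types; we identify these vertices with their types. Let $F_0$ be the union of all configurations, taken disjointly outside $F$. Order its new vertices so that those of each type are consecutive. Apply Theorem~\ref{t:NR} successively for every ordered structure on one or two elements. This gives an extension $F^*$ such that, for every coloring $\tau$ of its edges, there is a copy of $F_0$ on which the following rules hold.
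\begin{itemize}
\item The $\tau$-color of an edge from a new vertex to $x\in V(F)$ depends only on $x$ and the type of that vertex.
\item The $\tau$-color of an edge of original color $\gamma$ between vertices of distinct types $\nu,\mu$ is a value $f_{\nu\mu}(\gamma)=f_{\mu\nu}(\gamma)$ depending only on $\gamma$ and $\{\nu,\mu\}$.
\end{itemize}
Values of $f$ that are not determined in this way are chosen arbitrarily. Now let $\tau$ be good. Then
\begin{equation}\label{e:canon}
\text{every configuration stays good when recolored by these rules and by $\tau$ on $F$.}
\end{equation}

For a nonempty set $J$ of types, let $a(J)$ be the number of coordinates in which all their words agree. Two types $\nu,\mu$ are \emph{far} if $a(\{\nu,\mu\})\le t/3$.

\begin{claim}\label{cl:three}
If $\nu_1,\nu_2,\nu_3$ are pairwise far, then the maps $f_{\nu_1\nu_2},f_{\nu_1\nu_3},f_{\nu_2\nu_3}$ are all the identity or all the exchange of colors.
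\end{claim}

\begin{proof}
Put $L:=2t+3$, $b:=2^\ell$ and $\kappa:=\ell+7$, so that $q=4b\cdot16^\kappa$ and $b^\ell\ge t$. We use a variant of the Erd\H{o}s--Szekeres argument \cite{ES} to choose pure types $\nu_4,\ldots,\nu_{L+1}$ and maps $\lambda_1,\ldots,\lambda_L$ from colors to colors. We identify sets of indices with the corresponding sets of types. The following will hold for each $j\ge4$.
\begin{enumerate}[(i)]
\item $f_{\nu_i\nu_j}=\lambda_i$ for all $i<j$.
\item $a(J\cup\{j\})<\max\{a(J)/b,\ (\max J)/\kappa\}$ for all nonempty $J\subseteq[j-1]$.
\item $\nu_j$ is not joined to any extra neighbor of $\nu_1,\nu_2,\nu_3$.
\end{enumerate}
Since $b\ge8$ and $\kappa\ge10$, condition (ii) makes all the $\nu_i$ pairwise far.

Let $\Omega_1$ be the set of words allowed by (iii). Its density in $[q]^s$ is at least $1-6/q\ge1/8$. Suppose that $\Omega_i$ has been chosen, with density at least $8^{-i}$. If $i\ge4$, let $\nu_i$ be the pure type of any word in $\Omega_i$. If $i\le L$, continue as follows.

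Let $J$ be one of the $2^{i-1}$ sets with $\max J=i$. The number of coordinates in which a uniformly random word agrees with all words of $J$ is binomial with mean $a(J)/q$. By the Chernoff bound, it is at least $x:=\max\{a(J)/b,\,i/\kappa\}$ with probability at most
\[\left(\frac{e\,a(J)}{qx}\right)^x\le\left(\frac{eb}{q}\right)^{i/\kappa}\le16^{-i}.\]
Delete all such words from $\Omega_i$, for every such $J$. The remaining set has density at least $8^{-i}/2$. There are four maps from colors to colors. So for one of them, say $\lambda_i$, the remaining words whose pure type $\mu$ satisfies $f_{\nu_i\mu}=\lambda_i$ form a set $\Omega_{i+1}$ of density at least $8^{-i-1}$. This completes the choice.

Next we give a test for being a configuration.

\medskip\noindent
$(\dagger)$ \emph{Let $T\subseteq[L+1]$ with $|T|=t$, and color the complete graph on $T$ using both colors. Suppose that for each monochromatic clique $J\subseteq T$ with $|J|>t/2+1$, at most $3+t-|J|$ indices outside $T$ precede the second largest element of $J$. Then this coloring defines a configuration.}
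\medskip

Let $J\subseteq T$ be a clique of color $\gamma$. We must show that it is not the set of new vertices of a $K_t$ of color $\gamma$. For $|J|=1$ this holds by the definition of a type. For $2\le|J|\le t/2+1$, the set $J$ has at most $t/3+6<t-|J|$ common neighbors in color $\gamma$ in $F$.

Otherwise, write $J=\{i_1<i_2<\cdots\}$ and $d:=t-|J|\ge1$. Note that $|J|\ge\ell+3$. By (iii), $J$ has exactly $a(J)$ common neighbors in color $\gamma$ in $F$. Counting the indices up to $i_{\ell+2}$ that lie in $J$, in $T\less J$ and outside $T$ gives
\[i_{\ell+2}\le(\ell+2)+d+(3+d)\le\kappa d.\]
Applying (ii) with $j=i_4,\ldots,i_{\ell+3}$ in turn, we obtain
\[a(J)\le a(\{i_1,\ldots,i_{\ell+3}\})<\max\{t/b^\ell,\ i_{\ell+2}/\kappa\}\le d.\]
This proves $(\dagger)$.

Let $\Lambda:=\{4,\ldots,L\}$, a set of size $2t$, and let $E_\gamma:=\{i\in\Lambda:\lambda_i(\gamma)=\bar\gamma\}$. The claim is unaffected if $\tau$ is replaced by its opposite. So we may assume that $|E_{\rm red}|+|E_{\rm blue}|\le2t$. Choose $\gamma$ with $|E_\gamma|\ge|E_{\bar\gamma}|$. Then $|E_{\bar\gamma}|\le t$.

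Suppose that $E_\gamma\ne\emptyset$. Take $T_1\subseteq E_\gamma$ of size $\min\{|E_\gamma|,\lfloor t/2\rfloor\}$. Let $T_2$ consist of the $t-1-|T_1|$ smallest elements of $\Lambda\less(E_{\bar\gamma}\cup T_1)$, and put $T:=T_1\cup T_2\cup\{L+1\}$. For $i<j$ in $T$, give the edge $ij$ color $\gamma$ if $i\in T_1$, and color $\bar\gamma$ if $i\in T_2$.

A monochromatic clique $J$ with $|J|>t/2+1$ must have color $\bar\gamma$, and all its elements except the largest lie in $T_2$. Hence $|T_1|\le t-|J|<t/2-1$. It follows that $T_1=E_\gamma$ and $|E_{\bar\gamma}|\le t-|J|$. An index outside $T$ that precedes an element of $T_2$ lies in $\{1,2,3\}\cup E_{\bar\gamma}$. So $(\dagger)$ gives a configuration. By (i), all its edges on $T$ are recolored $\bar\gamma$, contrary to \eqref{e:canon}. Therefore $\lambda_i$ is the identity for every $i\in\Lambda$.

Suppose next that $\lambda_i(\gamma)=\bar\gamma$ for some $i\le3$ and some color $\gamma$. On $T:=\{i,4,\ldots,t+2\}$, give the edges at $i$ color $\gamma$ and all other edges color $\bar\gamma$. This is a configuration by $(\dagger)$, and all its edges on $T$ are recolored $\bar\gamma$, a contradiction. So $\lambda_1,\lambda_2,\lambda_3$ are the identity as well.

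Finally, suppose that $f_{\nu_i\nu_j}(\gamma)=\bar\gamma$ with $i<j\le3$. We get the same contradiction from $T:=\{i,j,4,\ldots,t+1\}$, with $ij$ the only edge of color $\gamma$.
\end{proof}

Given two far pairs $\{\nu,\mu\}$ and $\{\nu',\mu'\}$, choose pure types $\rho,\rho'$ whose words differ in every coordinate from each other and from the four given words. Claim~\ref{cl:three}, applied to the triples $\nu\mu\rho$, $\nu\rho\rho'$, $\nu'\rho\rho'$ and $\nu'\mu'\rho$, shows that $f_{\nu\mu}=f_{\nu'\mu'}$. After replacing $\tau$ by its opposite if necessary, we may therefore assume that $f_{\nu\mu}$ is the identity for all far pairs.

\begin{claim}
If $xy$ is an edge of $F$ of color $\gamma$, then $\tau(xy)=\gamma$.
\end{claim}

\begin{proof}
At most one of $x,y$ is a root. Consider the words $w$ such that $K_w$ contains neither $x$ nor $y$, and contains no neighbor of this root if there is one. These conditions exclude at most three values in each coordinate. Choose $3t$ such words uniformly and independently. The probability that two of them agree in more than $t/3$ coordinates, or that $\lceil t/2\rceil$ of them agree in some coordinate, is at most
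\[9t^2\,2^t(q-3)^{-t/3}+t\,2^{3t}(q-3)^{1-t/2}<1.\]
Fix a choice for which neither event occurs.

To each chosen word $w$, add $x$ and $y$ as extra neighbors of color $\bar\gamma$. This gives a type. Indeed, $xy$ has color $\gamma$, and neither $x$ nor $y$ is complete to $K_w^{\bar\gamma}$ in color $\bar\gamma$, by \eqref{e:S} and the choice of $w$. These $3t$ types are pairwise far. Each set $J$ of at least two of them satisfies
\begin{equation}\label{e:bal}
|J|+a(J)\le\max\{|J|,5t/6\}.
\end{equation}

By \eqref{e:bal}, any $t-1$ of these types, pairwise joined in color $\gamma$, form a configuration. Their mutual edges keep color $\gamma$ under the recoloring. By \eqref{e:canon}, at most $t-2$ of the $3t$ types have their edge to $x$ recolored $\gamma$. The same holds for $y$. So we can select $t-2$ types whose edges to $x$ and $y$ all keep color $\bar\gamma$.

Join the selected types pairwise in color $\bar\gamma$. A clique of color $\bar\gamma$ contains at most one of $x,y$. Hence, if its new vertices form a set $J$ with $|J|\ge2$, it has at most $|J|+a(J)+1\le t-1$ vertices by \eqref{e:bal}. So we again have a configuration. If $\tau(xy)=\bar\gamma$, its recoloring contains a $K_t$ of color $\bar\gamma$, contrary to \eqref{e:canon}.
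\end{proof}

This proves Lemma~\ref{l:force}.
\end{proof}

Lemma~\ref{l:force} controls the edges from the roots to $S$, but not those from the other vertices of $F^*$. To control all of them, we overlap copies of $F^*$ without creating new triangles, so that every vertex outside $S$ becomes a root.

\begin{lem}\label{l:close}
There is a good colored graph $G_0\supseteq S$ with the following property. For every good coloring of its underlying graph, possibly after passing to the opposite coloring, $S$ has its given colors, and each vertex outside $S$ has a word $w$ such that it is complete to $K_w^{\rm red}$ in red and to $K_w^{\rm blue}$ in blue.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_N$ be the vertices of $F^*$ outside $S$, and let $\Sigma$ be the set of types over $S$. The edges from $v_i$ to $S$ are described by a type $\sigma_i\in\Sigma$. For a root this is its own type, and for any other vertex it is obtained by discarding those extra neighbors that are roots.

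Free groups are residually finite. So there is a finite group $\Gamma$ with elements $g_1,\ldots,g_N$ that satisfy no nontrivial reduced relation of length at most six. Let $G_0$ have vertex set $V(S)\cup(\Sigma\times\Gamma)$. For each $g\in\Gamma$, place a copy of $F^*$ in $G_0$ by fixing $S$ and sending $v_i$ to $(\sigma_i,gg_i)$. The edges of $G_0$ are those of these copies. Each vertex $(\sigma,g)$ is the root of type $\sigma$ in some copy, and its edges to $S$ are described by $\sigma$ in every copy containing it.

Two vertices $(\sigma_i,gg_i)$ and $(\sigma_j,gg_j)$ of one copy determine the quotient $g_i^{-1}g_j$, and hence determine $i$, $j$ and $g$. So two vertices outside $S$ lie in at most one common copy, and the coloring is well defined. A triangle outside $S$ gives a relation
\[(g_i^{-1}g_j)(g_{i'}^{-1}g_{j'})(g_{i''}^{-1}g_{j''})=1,\qquad i\ne j,\quad i'\ne j',\quad i''\ne j''.\]
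The left side must cancel freely, which forces $j=i'$, $j'=i''$ and $j''=i$. Thus the triangle lies in one copy. Consequently every clique of $G_0$ lies in one copy, and $G_0$ is good.

Given any good coloring of $G_0$, apply Lemma~\ref{l:force} to each copy. All copies contain $S$, so either all agree with the given coloring on their copy of $F$, or all agree with its opposite. The lemma follows because every vertex outside $S$ is a root.
\end{proof}

\section{Proof of Theorem~\ref{t:HT}}\label{s:HT}

We first prove the upper bounds. Let $G_0$ be as in Lemma~\ref{l:close}, and let $n>\max\{|G_0|,R(K_t,K_t)\}$. Add a stable set $U$ of $n-|G_0|$ vertices. Join each of them to $A\cup A^*$ in red and to $B\cup M$ in blue. There is no red $K_{t-1}$ in $A\cup A^*$ and no blue $K_{t-1}$ in $B\cup M$, so the colored graph is good. Now add edges to the underlying graph for as long as some good coloring exists. The resulting graph $G$ is $(K_t,K_t)$-co-critical.

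Take a good coloring of $G$, normalized as in Lemma~\ref{l:close}, and let $u\in U$. Each of the $s$ red copies of $K_{t-1}$ in $M$ contains a vertex joined to $u$ in blue. These $s$ vertices form a blue clique that is complete to $A\cup A^*$ in blue. Hence all edges from $u$ to $A\cup A^*$ are red. Since $A^*$ is a red $s$-clique that is complete to $B$ in red, all edges from $u$ to $B$ are blue.

It follows that $u$ has both a red and a blue $s$-clique in common with every other vertex $z$ outside $S$. An edge $uz$ of either color would complete a monochromatic $K_t$. Thus $N_G(u)=V(S)$ for all $u\in U$, and so
\[\delta(G)\le\Delta_t\qquad\text{and}\qquad e(G)\le\Delta_t\,n+\binom{|G_0|}{2}.\]

For the lower bounds, let $G$ be any $(K_t,K_t)$-co-critical graph on $n$ vertices. Fix a good coloring, and put $d:=t(t-2)=(t-1)^2-1$. The bound $\delta(G)\ge d$ follows from an argument of Burr, Erd\H{o}s and Lov\'asz \cite{BEL}. Suppose that $d_G(z)<d$. Since $n\ge R(K_t,K_t)>(t-1)^2$, we can add an edge at $z$. In the enlarged neighborhood of $z$, choose a maximal family of disjoint red $(t-1)$-cliques. It has at most $t-2$ members. Color the edges from $z$ to these cliques blue, and all other edges at $z$ red. This coloring is good, a contradiction.

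To count edges, we combine the argument of Section~\ref{s:structure} with the colored neighborhoods used in \cite{Song}. Call a vertex \emph{low} if its degree is less than $2d$, and put $R_0:=\emptyset$. For $0\le i<d$, group the low vertices outside $R_i$ into at most $3^{|R_i|}$ classes according to their colored edges to $R_i$. In each class choose a set $Y$, maximal subject to $|Y|\le d$ and to the sets $N_G[y]\less R_i$, $y\in Y$, being pairwise disjoint. Add all these sets $N_G[y]$ to $R_i$ to form $R_{i+1}$. The size of $R:=R_d$ is bounded in terms of $t$. Define $R^+$ as in Lemma~\ref{l:count}.

Let $z\notin R^+$ be low. Whenever the set $Y$ chosen in its class has size less than $d$, the vertex $z$ has a neighbor in $R_{i+1}\less R_i$. So at some step $i$ this set $Y$ has size $d$. Let $x\notin R$ be a neighbor of $z$, and let $\gamma$ be the color of $xz$. Each $y\in Y$ is non-adjacent to $x$, so $x$ and $y$ are both complete in color $\gamma$ to an $s$-clique of color $\gamma$. This clique is not contained in $R_i$, since otherwise it would form a monochromatic $K_t$ with $x$ and $z$. Hence $x$ has a neighbor in each of the $d$ disjoint sets $N_G[y]\less R_i\subseteq R$, and so $x\in R^+$.

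Thus all neighbors of $z$ lie in $R^+$, and there are at least $d$ of them. Lemma~\ref{l:count} gives $e(G)\ge d(n-|R|)=t(t-2)n-O_t(1)$. This proves Theorem~\ref{t:HT}. \qed

\begin{thebibliography}{99}
\bibitem{BP} M. Bodirsky and M. Pinsker, Reducts of Ramsey structures, arXiv:1105.6073.
\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, Ars Combin. 1 (1976), 167--190.
\bibitem{CSS} I. Casas-Rocha, B. Snyder and Z.-X. Song, The minimum degree of $(K_s,K_t)$-co-critical graphs, arXiv:2311.04800.
\bibitem{CFGMS} G. Chen, M. Ferrara, R. J. Gould, C. Magnant and J. Schmitt, Saturation numbers for families of Ramsey-minimal graphs, J. Comb. 2 (2011), 435--455.
\bibitem{Chv} V. Chv\'atal, Tree-complete graph Ramsey numbers, J. Graph Theory 1 (1977), 93.
\bibitem{Day} A. N. Day, Saturated graphs of prescribed minimum degree, Combin. Probab. Comput. 26 (2017), 201--207.
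\bibitem{Erd} P. Erd\H{o}s, Some remarks on the theory of graphs, Bull. Amer. Math. Soc. 53 (1947), 292--294.
\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935), 463--470.
\bibitem{GSS} A. Galluccio, M. Simonovits and G. Simonyi, On the structure of co-critical graphs, in Graph Theory, Combinatorics, and Algorithms (Kalamazoo, 1992), Wiley, 1995, 1053--1071.
\bibitem{Haj} A. Hajnal, A theorem on $k$-saturated graphs, Canad. J. Math. 17 (1965), 720--724.
\bibitem{HT} D. Hanson and B. Toft, Edge-colored saturated graphs, J. Graph Theory 11 (1987), 191--196.
\bibitem{HK} J. Hubi\v{c}ka and M. Kone\v{c}n\'y, Twenty years of Ne\v{s}et\v{r}il's classification programme of Ramsey classes, arXiv:2501.17293, Theorem 2.9.
\bibitem{LM} V. E. Levit and E. Mandrescu, Vertices belonging to all critical sets of a graph, SIAM J. Discrete Math. 26 (2012), 399--403.
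\bibitem{Nes} J. Ne\v{s}et\v{r}il, Problem, in Irregularities of Partitions (Fert\H{o}d, 1986), Springer, 1989, 164.
\bibitem{NR1} J. Ne\v{s}et\v{r}il and V. R\"odl, Partitions of finite relational and set systems, J. Combin. Theory Ser. A 22 (1977), 289--312.
\bibitem{NR2} J. Ne\v{s}et\v{r}il and V. R\"odl, Ramsey classes of set systems, J. Combin. Theory Ser. A 34 (1983), 183--201.
\bibitem{RS} M. Rolek and Z.-X. Song, Saturation numbers for Ramsey-minimal graphs, Discrete Math. 341 (2018), 3310--3320.
\bibitem{Song} Z.-X. Song, On the size of $(K_{t_1},\ldots,K_{t_k})$-co-critical graphs, arXiv:2608.07422.
\bibitem{SZ} Z.-X. Song and J. Zhang, On the size of $(K_t,\T_k)$-co-critical graphs, Electron. J. Combin. 28(1) (2021), \#P1.13.
\end{thebibliography}
\end{document}
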